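\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\GV}{\operatorname{GV}}

\begin{document}
\title{\bf Stein surfaces and isolated singularities with Levi-flat boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper we construct complex surfaces with real analytic Levi-flat boundary by plumbing flat disc bundles. Every real number turns out to be the Godbillon--Vey number of the Levi-flat boundary of a Stein surface, with a Levi foliation that has neither an invariant measure nor a transverse projective structure. We also realize every resolution graph with a cycle by a singularity with a Levi-flat link.
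\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the problem of deciding which compact CR manifolds bound complex manifolds. We treat three-dimensional CR manifolds whose Levi form vanishes identically. Such a manifold $M$ is foliated by Riemann surfaces, and we ask which foliations occur when $M$ bounds a Stein surface, or a neighborhood of an isolated singularity.

When the Levi form has enough nonzero eigenvalues, extension and filling problems can be attacked through the $\bar\partial$-equation with mixed boundary conditions. This method is due to Catlin [Cat]. Catlin--Cho [CC] used it in dimension three, Huang--Luk--Yau [HLY] applied it to families of links of isolated singularities, and Huang--Li [HL] proved the underlying estimate on a lunar domain of arbitrary thickness. These estimates give no information on a Levi-flat manifold, and there even examples are scarce.

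The basic examples are the boundaries of flat disc bundles over compact curves, studied by Diederich--Ohsawa [DO], together with their quotients and branched covers, and the hyperbolic torus bundles in Inoue surfaces [In]. See Deroin--Dupont [DD] for an account. To our knowledge, every real analytic Levi-flat boundary found so far has either a transverse invariant measure or a transverse projective structure. A conjecture attributed to Cerveau predicts this alternative in algebraic surfaces. Canales [Can] proved that, in the absence of an invariant measure, each side of such a hypersurface is a modification of a Stein space. It is thus natural to ask whether bounding a Stein surface already forces the alternative.

We show that it does not. We construct Stein surfaces with real analytic Levi-flat boundary whose Levi foliation has dense leaves, no invariant measure and no transverse projective structure. Their Godbillon--Vey numbers take all real values, and fill an interval on a fixed manifold. The construction applies to any plumbed four-manifold satisfying an inequality of Milnor--Wood type. It also produces normal surface singularities with Levi-flat links. Some of the resulting domains lie in no compact complex surface, in contrast with Lempert's theorem [Le] for strongly pseudoconvex boundaries. Our hypersurfaces are filled on one side only, so we do not settle the conjecture for algebraic surfaces.

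Several ingredients are classical. Varying the Godbillon--Vey number by means of hyperbolic surfaces with cone points is Thurston's idea [Th]. The use of plumbing to build holomorphic foliations goes back to Lins Neto [LN] and Camacho [Cam], and the role of cycles in the dual graph appears in [Cam]. The passage from the dynamics of the boundary to the convexity of the domain is due to Deroin--Kleptsyn [DK], Brunella [Br2] and Canales [Can]. The new point is that a linear saddle $x^\lambda y=\mathrm{const}$ joins two entire flat disc bundles and their Levi-flat boundaries, although it does not respect their projective structures.

\section{Basic set-up and statement of the main theorem}

Let $\Gamma$ be a finite connected graph with at least one edge. Loops and multiple edges are allowed. Each edge consists of two half-edges $h$ and $\bar h$. We write $v(h)$ for the vertex of $h$, and $h\in v$ when $v(h)=v$. The number of half-edges at $v$ is $d_v$. Each vertex carries a genus $g_v\ge0$ and an integer $e_v$.

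Let $W(\Gamma)$ be the compact oriented four-manifold obtained by plumbing, with positive intersections, the disc bundles of Euler numbers $e_v$ over closed surfaces of genera $g_v$. The zero sections form a basis of $H_2(W(\Gamma),\mathbb Z)$, in which the intersection form is
\begin{equation}
Q(m)=\sum_v e_vm_v^2+\sum_h m_{v(h)}m_{v(\bar h)} .
\end{equation}

A \emph{system of weights} is a family of real numbers $\lambda_h>0$ with $\lambda_h\lambda_{\bar h}=1$. Put
\begin{equation}
a_v=e_v+\sum_{h\in v}\lambda_h .
\end{equation}
We call the system \emph{admissible} if
\begin{equation}\label{adm}
\begin{split}
e_v+\sum_{h\in v}\lfloor\lambda_h\rfloor&\le 2g_v-2\quad\text{whenever } a_v>0,\\
e_v+\sum_{h\in v}\lceil\lambda_h\rceil&\ge 2-2g_v\quad\text{whenever } a_v<0.
\end{split}
\end{equation}
This holds, for instance, if $|a_v|\le 2g_v-2$ for all $v$.

Let $\F$ be a cooriented foliation of a closed oriented three-manifold $M$, defined by a $1$-form $\alpha$. If $d\alpha=\eta\wedge\alpha$, its Godbillon--Vey number is $\GV(\F)=\int_M\eta\wedge d\eta$. The foliation is \emph{transversely projective} if it is defined by local $C^3$ submersions to $\mathbb{RP}^1$ which differ by M\"obius maps. Transversely affine foliations are defined likewise. An \emph{invariant measure} means a nonzero transverse measure invariant under holonomy.

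A complex surface is \emph{$1$-convex} if it has an exhaustion function which is strictly plurisubharmonic outside a compact set. By Grauert [Gr], it is then a modification of a normal Stein space at finitely many points. Its compact curves have negative self-intersection, and it is Stein if it has no such curve.

\begin{theorem}\label{main}
Let $\lambda$ be an admissible system of weights on $\Gamma$. Let $V$ be a set of vertices which contains every $v$ with $a_v\ne0$, and whose other members have $g_v\ge2$. Then there are a complex surface $X$ and a domain $\Omega\Subset X$ with connected real analytic Levi-flat boundary $M$, whose Levi foliation $\F$ has the following properties.
\begin{enumerate}
\item[(1)] $\overline\Omega$ is diffeomorphic to $W(\Gamma)$, and $\GV(\F)=4\pi^2\sum_v a_v$.
\item[(2)] If $V\ne\emptyset$, then every leaf is dense, $\F$ has no invariant measure, and $\Omega$ is $1$-convex.
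\item[(3)] If $V=\emptyset$, then $\F$ is transversely affine. If moreover $Q$ is nondegenerate, then $\F$ has no invariant measure and $\Omega$ is $1$-convex.
\item[(4)] If some edge has both ends in $V$ and weights different from $1$, then $\F$ is not transversely projective.
\item[(5)] Suppose that $V$ contains all vertices, and that no vector $m$ of nonnegative integers satisfies
\begin{equation}\label{curves}
-\sum_v(2g_v-2+d_v)\,m_v\ \le\ Q(m)\ <\ 0 .
\end{equation}
Then $\Omega$ is Stein.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{stein}
For every real number $\gamma$ there is a Stein domain $\Omega\Subset X$ in a complex surface, with connected real analytic Levi-flat boundary, such that the Levi foliation has dense leaves, has no invariant measure, is not transversely projective, and has Godbillon--Vey number $\gamma$. For $\gamma$ in a bounded interval, the diffeomorphism type of $\overline\Omega$ can be taken independent of $\gamma$.
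\end{corollary}

\begin{corollary}\label{link}
Suppose that $Q$ is negative definite, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma$ contains a cycle;
\item[(b)] $-e_v\le 2g_v-2+d_v$ for every $v$.
\end{enumerate}
Then there is a normal Stein surface, smooth outside one point, with a resolution $\Omega$ of dual graph $\Gamma$, such that $\Omega$ is a relatively compact domain with real analytic Levi-flat boundary in a complex surface and $\overline\Omega\cong W(\Gamma)$. In particular, this boundary is diffeomorphic to the link of the point.

In case {\rm(a)}, if some $g_v\ge2$, then $\Omega$ can be chosen so that no neighborhood of $\overline\Omega$ embeds in a compact complex surface.
\end{corollary}

\section{Existence of the flat disc bundles}

In this section we fix a vertex and omit the index $v$. Let $\Sigma$ be a compact Riemann surface of genus $g$, with distinct points $p_h$, $h\in v$. Put $\Sigma^*=\Sigma\setminus\{p_h\}$. We give the unit disc $\D\subset\mathbb P^1$ its metric of curvature $-1$, with area form $dA$.

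\begin{definition}
A \emph{block} is a flat $\mathbb P^1$-bundle $E\to\Sigma^*$ with monodromy group $G\subset\operatorname{Aut}(\D)$, together with disjoint coordinate discs $\{|x_h|<3\}$ centered at the $p_h$ and holomorphic fiber coordinates $y_h$ over the punctured discs. We require that the branches of
\begin{equation}
w_h=x_h^{\lambda_h}y_h
\end{equation}
be flat fiber coordinates, in which the invariant disc is $\{|w_h|<1\}$. The block is \emph{unitary} if $G$ fixes $0\in\D$ and the resulting flat section is $\{y_h=0\}$ near each $p_h$. It is \emph{rich} if $G$ has no fixed point in $\D$ and all its orbits in $\partial\D$ are dense.
\end{definition}

The group $G$ of a rich block preserves no nonzero finite measure on $\partial\D$. Indeed, such a measure would have no atoms, because all orbits are infinite. Its conformal barycenter [DE] would then be a fixed point in $\D$.

The coordinates $(x_h,y_h)$ extend $E$ to a bundle over $\Sigma$. Choose a smooth section $s$ of the disc subbundle which is given by $y_h=0$ for $|x_h|\le2$. It extends over $\Sigma$. We call the degree of the vertical tangent bundle along $s$ the \emph{Euler number} $e(E)$. It does not depend on $s$, since the disc is contractible. In flat coordinates $s$ is a map to $\D$, and $s^*dA$ is a well-defined form on $\Sigma$.

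\begin{lemma}\label{euler}
$\displaystyle e(E)+\sum_h\lambda_h=-\frac1{2\pi}\int_\Sigma s^*dA$.
\end{lemma}

\begin{proof}
Over $\Sigma^*$, pull back the Levi-Civita connection of $\D$ by $s$. Its Chern form is $-\frac1{2\pi}s^*dA$. Near $p_h$ the section $\partial/\partial w_h=x_h^{-\lambda_h}\partial/\partial y_h$ is parallel. So the connection form in the frame $\partial/\partial y_h$ is $\lambda_h\,dx_h/x_h$. Cutting this form off near $x_h=0$ gives a smooth connection over $\Sigma$, and adds $\frac{i}{2\pi}\oint\lambda_h\,dx_h/x_h=-\lambda_h$ to the integral of the Chern form.
\end{proof}

We use the following classical theorem ([He], see also [Tr]). Let $\theta_h>0$, and suppose that
\begin{equation}\label{area}
A:=2g-2+\sum_h(1-\theta_h)>0 .
\end{equation}
Then $\Sigma^*$ has a conformal metric of curvature $-1$ and area $2\pi A$, with cone angle $2\pi\theta_h$ at $p_h$. Its developing map $\phi:\widetilde{\Sigma^*}\to\D$ is a local biholomorphism, equivariant under a representation $\rho:\pi_1(\Sigma^*)\to\operatorname{Aut}(\D)$. In a suitable coordinate at $p_h$, and up to an automorphism of $\D$,
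\begin{equation}\label{cone}
\phi=c_hx_h^{\theta_h},\qquad c_h>0 .
\end{equation}
After rescaling $x_h$, we may assume that this holds on disjoint discs $\{|x_h|<3\}$.

\begin{lemma}\label{rich}
The image $G$ of $\rho$ has no fixed point in $\D$, and all its orbits in $\partial\D$ are dense.
\end{lemma}

\begin{proof}
Let $O\subset\D$ be the image of $\phi$, together with the centers of all the local models (\ref{cone}). It is open and $G$-invariant. If $u$ is a continuous $G$-invariant function on $\D$, then $u\circ\phi$ descends to a continuous function on the compact surface $\Sigma$. Hence $u|_O$ attains its maximum and its minimum.

If $O\ne\D$, the distance to $\D\setminus O$ is positive on $O$ and has infimum $0$ there, a contradiction. So $O=\D$, and every continuous invariant function on $\D$ is bounded. In particular $G$ has no fixed point in $\D$. Nor does it preserve a proper closed subset of $\partial\D$ with at least two points, since the distance to the convex hull of such a set is unbounded.

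Finally, suppose that $G$ fixes a point of $\partial\D$, and let $b$ be a Busemann function of that point. The form $*db$ is $G$-invariant, has length $1$, and satisfies $d{*}db=dA$. Pull it back to $\Sigma^*$. Small circles around the $p_h$ have lengths tending to $0$, so Stokes' theorem gives $A=0$. This contradicts (\ref{area}).
\end{proof}

\begin{proposition}\label{blocks}
Assume (\ref{adm}) at the given vertex. If $a\neq0$, or if $a=0$ and $g\ge2$, there is a rich block with $e(E)=e$. If $a=0$, there is a unitary block with $e(E)=e$.
\end{proposition}

\begin{proof}
(a) Suppose $a<0$. By (\ref{adm}) there are integers $j_h\ge1-\lceil\lambda_h\rceil$ with
\begin{equation}\label{jh}
\sum_h(j_h-1)=2g-2+e .
\end{equation}
Put $\theta_h=\lambda_h+j_h>0$. Then $A=-a>0$. Let $E$ be the flat bundle defined by $\rho$, and let $w_h$ be the flat coordinate in which (\ref{cone}) holds. Since $\theta_h-\lambda_h$ is an integer, $y_h=x_h^{-\lambda_h}w_h$ is single-valued. So $E$ is a block, and it is rich by Lemma \ref{rich}.

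The map $\phi$ is a holomorphic section of its disc subbundle. Let $s$ be obtained from $\phi$ by multiplying (\ref{cone}) by a radial cutoff. This does not change the integral of the area form, by Stokes' theorem applied to the rotation-invariant primitive of $dA$. Thus $\int s^*dA=2\pi A=-2\pi a$, and Lemma \ref{euler} gives $e(E)=e$.

(b) Suppose $a>0$. Choose integers $k_h\ge\lfloor\lambda_h\rfloor+1$ with $\sum_h(k_h-1)=2g-2-e$, and put $\theta_h=k_h-\lambda_h>0$. Then $A=a$. Let $E$ be defined by the conjugate of $\rho$ under $w\mapsto\bar w$. Its local monodromy at $p_h$ is $e^{-2\pi i\theta_h}=e^{2\pi i\lambda_h}$, so it is again a rich block. It has the section $\bar\phi$. Cutting this section off as before gives $\int s^*dA=-2\pi A=-2\pi a$, and hence $e(E)=e$.

(c) Suppose $a=0$. Write
$$\pi_1(\Sigma^*)=\Big\langle A_i,B_i,C_h\ \Big|\ \prod_i[A_i,B_i]\prod_hC_h=1\Big\rangle .$$
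Since $\sum\lambda_h=-e$ is an integer, we may send $C_h$ to the rotation $e^{2\pi i\lambda_h}$ and all $A_i,B_i$ to the identity. This gives a unitary block, with $e(E)=e$ by Lemma \ref{euler}.

As long as the $B_i$ go to the identity, the images of the $A_i$ may be moved freely. The integer $e(E)$ is constant under such a deformation. If $g\ge2$, move the image of $A_1$ to an irrational rotation and that of $A_2$ to a hyperbolic element. The resulting block is rich.
\end{proof}

\section{The surface $X$ and the Levi foliation of $M$}

For each vertex choose a block $E_v\to\Sigma_v^*$ of Euler number $e_v$, rich if $v\in V$ and unitary otherwise. Put $\mu_h=\sqrt{\lambda_h}$ and fix $\ell\ge2$.

For each edge $\epsilon=\{h,\bar h\}$, take a copy of $\mathbb C^2$ with coordinates $(x_h,x_{\bar h})$. Define the \emph{neck}
\begin{equation}
\begin{split}
U_\epsilon&=\{|x_h|<2,\ |x_{\bar h}|<2,\ \tau_\epsilon<1\},\\
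\tau_\epsilon&=\mu_h\log|x_h|+\mu_{\bar h}\log|x_{\bar h}|+\ell ,
\end{split}
\end{equation}
where $\tau_\epsilon=-\infty$ on the axes. For each vertex, restrict $E_v$ to the complement of the discs $\{|x_h|\le1\}$, and remove the closed sets $\{1<|x_h|\le2,\ \log|w_h|\ge\mu_h\}$. Call the resulting open set $B_v$.

For $h\in v$, we glue the part of $B_v$ over $\{1<|x_h|<2\}$ to $U_\epsilon$ by
\begin{equation}\label{glue}
(x_h,y_h)\longmapsto(x_h,x_{\bar h})=(x_h,\ e^{-\mu_h\ell}y_h).
\end{equation}
Since $\mu_h\mu_{\bar h}=1$, we have
\begin{equation}\label{wtau}
\log|w_h|=\mu_h\tau_\epsilon .
\end{equation}
Hence (\ref{glue}) is a biholomorphism onto $U_\epsilon\cap\{|x_h|>1\}$. On this set $\mu_{\bar h}\log|x_{\bar h}|<-1$, so the two gluing regions in $U_\epsilon$ have disjoint closures.

Let $X$ be the glued space. Suppose a sequence in a gluing region converges both in $U_\epsilon$ and in $B_v$. The first convergence gives $|x_h|<2$ and $\tau_\epsilon<1$ in the limit, and the second gives $|x_h|>1$. So the limit lies in the gluing region. Thus $X$ is Hausdorff, and is a complex surface.

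Define $\Omega$ to be the disc subbundle $\{|w|<1\}$ in each $B_v$, and $\{\tau_\epsilon<0\}$ in each $U_\epsilon$. These agree by (\ref{wtau}). The set $\overline\Omega$ is compact, being the union of the closed disc bundles over $\Sigma_v\setminus\bigcup_h\{|x_h|<3/2\}$ and of the sets $\{|x_h|,|x_{\bar h}|\le3/2,\ \tau_\epsilon\le0\}$. Near each of its points, $M=\partial\Omega$ has the form $\{|w|=1\}$ with $w$ a holomorphic submersion. So $M$ is real analytic and Levi-flat.

The flat foliations of the $E_v$ extend to a holomorphic foliation $\mathcal G$ of $X$, generated on $U_\epsilon$ by
\begin{equation}\label{saddle}
x_h\frac{\partial}{\partial x_h}-\lambda_hx_{\bar h}\frac{\partial}{\partial x_{\bar h}} .
\end{equation}
Its restriction to $M$ is $\F$. On a block we write $w=e^{it}$ along $M$. The set $M\cap U_\epsilon$ is the product of a torus and an interval, and the transverse coordinates coming from its two ends are
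\begin{equation}\label{tt}
t_h=\lambda_h\arg x_h+\arg x_{\bar h},\qquad t_{\bar h}=t_h/\lambda_h .
\end{equation}
Every leaf in a neck runs from one end to the other, and every leaf in a block covers the base. Since $\Gamma$ is connected, $M$ is connected and
\begin{equation}\label{meet}
\text{every leaf of $\F$ meets every circle fiber of every $M\cap B_v$.}
\end{equation}

Let $S_v$ be the union of the graph of $s_v$ in $B_v$ and the discs $\{x_{\bar h}=0\}$, $h\in v$. It is a closed immersed surface of genus $g_v$, with normal Euler number $e_v$. The surfaces $S_v$ cross transversely and positively at the centers of the necks. Over each block $\overline\Omega$ is a disc bundle around $S_v$, and in each neck it is the union of two tubes around the axes with the corner rounded. Therefore $\overline\Omega\cong W(\Gamma)$, with the $S_v$ as zero sections.

\begin{lemma}\label{gv}
$\GV(\F)=4\pi^2\sum_va_v$.
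\end{lemma}

\begin{proof}
On $\D\times\partial\D$, with coordinates $(s,e^{it})$, put
$$P=\frac{1-|s|^2}{|e^{it}-s|^2},\qquad\alpha=P\,dt,\qquad\eta=d_s\log P .$$
Then $d\alpha=\eta\wedge\alpha$, and both forms are invariant under the diagonal action of $\operatorname{Aut}(\D)$. Write $s=s_1+is_2$. At $s=0$ we have $\eta=2(\cos t\,ds_1+\sin t\,ds_2)$. Since $d\eta=dt\wedge\partial_t\eta$, we get $\eta\wedge d\eta=-4\,ds_1\wedge ds_2\wedge dt$ there. By invariance,
\begin{equation}
\eta\wedge d\eta=-dA\wedge\alpha
\end{equation}
everywhere.

Substituting the section $s_v$ for $s$ gives forms $\alpha,\eta$ on $M\cap B_v$, and $\alpha$ defines $\F$. The integral of $\alpha$ over a fiber is $2\pi$. By Lemma \ref{euler},
$$\int_{M\cap B_v}\eta\wedge d\eta=-2\pi\int s_v^*dA=4\pi^2a_v .$$
On the gluing regions $s_v=0$, so that $\alpha=dt_h$ and $\eta=0$. By (\ref{tt}), we can extend the forms across a neck as $\alpha=e^u dt_h$ and $\eta=du$, where $u=0$ for $|x_h|>1$ and $u=-\log\lambda_h$ for $|x_{\bar h}|>1$. Then $d\eta=0$ on the neck, which therefore contributes nothing.
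\end{proof}

\begin{lemma}\label{measure}
If $V\ne\emptyset$, every leaf of $\F$ is dense and there is no invariant measure. If $V=\emptyset$, then $\F$ is transversely affine, and it has no invariant measure when $Q$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose $v\in V$. By (\ref{meet}) and richness, the closure of any leaf contains $M\cap B_v$. The closure is saturated, so it is $M$ by (\ref{meet}) again. An invariant measure restricts to a $G_v$-invariant measure on a fiber of $M\cap B_v$, which must vanish. By (\ref{meet}) the measure vanishes everywhere.

Now suppose $V=\emptyset$, so that all $a_v=0$. The coordinates $t$ change by translations within the blocks, and by (\ref{tt}) across the necks. They form a transverse affine structure.

Let an invariant measure give mass $n_v$ to the fibers of $M\cap B_v$. On the universal cover of $M\cap U_\epsilon$ it is a measure $\nu$ on the $t_h$-line, invariant under translation by $2\pi$ and by $2\pi\lambda_h$. The mass of a period is its length times the mean density of $\nu$. Hence
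$$n_{v(\bar h)}=\nu\big([0,2\pi\lambda_h)\big)=\lambda_h\,\nu\big([0,2\pi)\big)=\lambda_hn_{v(h)} .$$
It follows that $e_vn_v+\sum_{h\in v}n_{v(\bar h)}=a_vn_v=0$ for every $v$. That is, $n$ lies in the kernel of $Q$. If $Q$ is nondegenerate, then $n=0$ and the measure vanishes.
\end{proof}

\begin{lemma}\label{proj}
If $v(h),v(\bar h)\in V$ and $\lambda_h\neq1$, then $\F$ is not transversely projective.
\end{lemma}

\begin{proof}
Suppose there is a transverse projective structure. On a fiber of a rich block, it differs from the standard projective structure of $\partial\D$ by a continuous quadratic differential $q$, invariant under $G_v$. Then $|q|^{1/2}$ is a finite $G_v$-invariant measure, so $q=0$.

A standard projective coordinate on $\partial\D$ is $\tan(t/2)$, whose Schwarzian derivative with respect to $t$ is $1/2$. So the charts $\varphi$ of the given structure satisfy $\{\varphi,t_h\}=1/2$ at one end of the neck, and $\{\varphi,t_{\bar h}\}=1/2$ at the other. Both Schwarzian derivatives are constant along the leaves in the neck. By (\ref{tt}), $\{\varphi,t_{\bar h}\}=\lambda_h^2\{\varphi,t_h\}$. Hence $\lambda_h=1$.
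\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to prove the assertions on convexity. We use the following consequence of the work of Deroin--Kleptsyn [DK], which is also the first step in [Can].

\begin{lemma}\label{dk}
Let $\F$ be a smooth cooriented foliation of a closed three-manifold $M$ by Riemann surfaces, with no invariant measure. Then $\F$ has a smooth defining form $\alpha$ such that, if $\alpha=e^fdt$ in a foliated chart, then $f$ is strictly subharmonic on the leaves after a change of sign. In other words, $\Delta f<0$, where $\Delta$ is the leafwise Laplacian of a conformal metric.
\end{lemma}

\begin{proof}
For any defining form, $\Delta f$ is a globally defined function on $M$. Its integral against a harmonic measure is the Lyapunov exponent of that measure. The main theorem of [DK] says that this exponent is negative for every harmonic measure when there is no invariant measure. The harmonic measures are exactly the probability measures which annihilate $\Delta C^\infty(M)$. So the Hahn--Banach theorem gives $u\in C^\infty(M)$ with $\Delta f+\Delta u<0$, and we replace $\alpha$ by $e^u\alpha$.
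\end{proof}

\begin{lemma}\label{convex}
If the Levi foliation of $M=\partial\Omega$ has no invariant measure, then $\Omega$ is $1$-convex.
\end{lemma}

\begin{proof}
We follow [Br2]. Near a point of $M$ take holomorphic coordinates $(z,\zeta)$ with $w=e^{i\zeta}$. Then $\Omega=\{\operatorname{Im}\zeta>0\}$, and $\zeta=t$ on $M$. Any smooth defining function of $\Omega$ has the local form $r=-e^{F}\operatorname{Im}\zeta$, and the forms $e^Fdt$ patch to a defining form of $\F$. After multiplying $r$ by a positive function, we may assume that this is the form given by Lemma \ref{dk}. Thus $F_{z\bar z}<0$ on $M$. Now
$$i\partial\bar\partial\big(-\log(-r)\big)=\frac{i\,d\zeta\wedge d\bar\zeta}{4(\operatorname{Im}\zeta)^2}-i\partial\bar\partial F .$$
Near $M$, the $z\bar z$-entry has a positive lower bound, the mixed entry is bounded, and the $\zeta\bar\zeta$-entry tends to $+\infty$. So the exhaustion $-\log(-r)$ is strictly plurisubharmonic outside a compact subset of $\Omega$.
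\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Parts (1)--(4) follow from the construction in Section 4 and Lemmas \ref{gv}, \ref{measure}, \ref{proj} and \ref{convex}.

For (5), we know that $\Omega$ is $1$-convex, so it suffices to exclude an irreducible compact curve $C\subset\Omega$. Write $[C]=\sum m_v[S_v]$. The integer $m_v$ is the intersection number of $C$ with a disc fiber of $\Omega\cap B_v$, so $m_v\ge0$. Also $Q(m)=C\cdot C<0$. In particular some $m_v$ is positive.

If $C$ were invariant by $\mathcal G$, it would meet a disc fiber of that block in a nonempty finite $G_v$-invariant set. The circumcenter of this set would be a fixed point of $G_v$, which is impossible for a rich block. So $C$ is not invariant, and the tangency formula [Br1, Chapter 2] gives
\begin{equation}\label{tang}
C\cdot C-T_{\mathcal G}\cdot C=\operatorname{tang}(\mathcal G,C)\ge0 .
\end{equation}
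Over $B_v$, the tangent bundle $T_{\mathcal G}$ is the pullback of $T\Sigma_v$. Its generator (\ref{saddle}) on a neck projects to $x_h\partial/\partial x_h$. Therefore $T_{\mathcal G}\cdot S_v=2-2g_v-d_v$. By (\ref{tang}), $m$ satisfies (\ref{curves}), contrary to the hypothesis. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{stein}.}
Put $a=\gamma/4\pi^2$ and choose $g\ge2$ with $|a|\le2g-2$. Let $\Gamma$ have one vertex, of genus $g$ and with $e=-2g-3$, and one loop. Since $a-e\ge5$, there is $\lambda>1$ with
$$e+\lambda+\lambda^{-1}=a .$$
The weights $\lambda,\lambda^{-1}$ are admissible. Let $V$ consist of the vertex. Here $Q(m)=-(2g+1)m^2$, which is smaller than $-2gm$ for every $m\ge1$. So (\ref{curves}) has no solution, and Theorem \ref{main} (1), (2), (4), (5) give the result. The manifold $W(\Gamma)$ depends only on $g$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{link}.}
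We first choose the weights. In case (a), fix a half-edge $h_0$ on a cycle. Put $\omega(h_0)=1$, $\omega(\bar h_0)=-1$, and $\omega=0$ on the other half-edges. In case (b), put $\omega=0$. For $u\ge0$, define a matrix $N(u)$ by
$$(N(u)n)_v=e_vn_v+\sum_{h\in v}e^{u\omega(h)}n_{v(\bar h)} .$$
For a large constant $c$, the matrix $N(u)+cI$ is nonnegative and irreducible. By the Perron--Frobenius theorem, $N(u)$ has a positive eigenvector $n$, and its eigenvalue $\beta(u)$ is continuous in $u$. The numbers
$$\lambda_h=e^{u\omega(h)}\,n_{v(\bar h)}/n_{v(h)}$$
form a system of weights with $a_v=\beta(u)$ for all $v$. Since $N(0)$ is the matrix of $Q$, we have $\beta(0)<0$.

In case (a), let $k$ be the length of the cycle. Then $(N(u)+cI)^k$ has a diagonal entry at least $e^u$, so $\beta(u)\to+\infty$. Choose $u$ with $\beta(u)=0$, and apply Theorem \ref{main} with $V=\emptyset$. The flat sections of the unitary blocks, together with the axes in the necks, form compact curves $C_v$ which cross normally according to $\Gamma$.

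In case (b), take $u=0$ and let $V$ contain all vertices. Then every $a_v<0$. The weights are admissible, since $\lceil\lambda_h\rceil\ge1$. By the hypothesis, we can even solve (\ref{jh}) with all $j_h\ge0$. By (\ref{cone}) and (\ref{glue}), the holomorphic section $\phi$ of $E_v$ continues into the neck as the disc
$$x_{\bar h}=c_he^{-\mu_h\ell}x_h^{j_h},\qquad|x_h|<2 .$$
Take $\ell$ large. Then this disc lies in $\Omega\cap U_\epsilon\cap\{|x_{\bar h}|<1\}$, so it closes the section up to a compact curve $C_v$. By the contraction principle, the two discs in each neck meet exactly once, and transversely. So the $C_v$ again cross normally according to $\Gamma$.

In both cases $[C_v]=[S_v]$, and $\Omega$ is $1$-convex. Any other irreducible compact curve $C\subset\Omega$ would have $[C]=\sum m_v[C_v]$ with $m_v\ge0$. This gives $C\cdot C=\sum m_v\,C\cdot C_v\ge0$, which is impossible. Hence the Remmert reduction of $\Omega$ contracts exactly the connected curve $\bigcup C_v$. It is the required Stein surface.

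Finally, suppose that we are in case (a), that some $g_v\ge2$, and that a neighborhood of $\overline\Omega$ embeds in a compact complex surface $Z$. Irreducible curves on a nonalgebraic compact surface have genus at most one (see [BHPV]). So $Z$ is projective. Canales [Can] proved that a real analytic Levi-flat hypersurface in a projective surface has an invariant measure if its Levi foliation is transversely affine. This contradicts Theorem \ref{main} (3). \qed

\begin{remark}
{\rm
At a vertex with $g_v\ge1$, condition (\ref{adm}) cannot be weakened for foliations of this shape. It is the inequality of Eisenbud--Hirsch--Neumann [EHN], which holds for every foliation transverse to the circle fibers whose boundary holonomies are rotations with the given slopes. For plumbings of surfaces of positive genus, then, any system of positive slopes realized by such a topological foliation is also realized by a real analytic Levi-flat boundary.
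}
\end{remark}

\begin{remark}
{\rm
Take one vertex with $g\ge1$, $e=-2$ and one loop. Then $W(\Gamma)$ is a neighborhood of an irreducible singular fiber in a Lefschetz fibration of genus $g+1$, and $M$ is the mapping torus of a Dehn twist. Here $Q=0$, and every $1<\lambda<2g+1$ is admissible. This four-manifold is familiar as a domain whose Levi-flat boundary has compact leaves. By Theorem \ref{main} it also carries Stein structures whose Levi-flat boundary has dense leaves and $\GV=4\pi^2(\lambda-1)^2/\lambda$. We do not know whether any of these hypersurfaces, or any of those in Corollary \ref{stein}, embeds in a projective surface.
}
\end{remark}

\end{document}
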